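\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\diver}{\operatorname{div}}

\title[Two-weight Sobolev inequalities on convex cones]{Sobolev inequalities with two weights on convex cones: optimal conditions and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inequality $\|u\|_{L^q(E,\omega)}\le K\|\nabla u\|_{L^p(E,\sigma)}$ for homogeneous weights $\omega,\sigma$ on a convex cone $E$. Balogh, Guti\'errez and Krist\'aly proved it under a joint concavity condition, with a constant that is attained only for proportional weights. We replace their condition by a weaker one, which is also necessary for weights of bounded oscillation on Whitney balls. We then find the best constant for two classes of non-proportional weights built on an arbitrary homogeneous concave weight. The first class is treated by optimal transport. In the second $\omega/\sigma$ is radial, and our range of parameters is exact for every cone containing a line.
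\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $E\subseteq\R^n$ be an open convex cone, and let $\omega,\sigma$ be positive continuous weights on $E\setminus\{0\}$, locally integrable in $\overline E$ and homogeneous of degrees $\tau$ and $\alpha$. This paper concerns the validity of, and the best constant in,
\begin{equation}\tag{WSI}\label{WSI}
\Big(\int_E|u|^q\omega\,dx\Big)^{1/q}\le K\Big(\int_E|\nabla u|^p\sigma\,dx\Big)^{1/p},\qquad u\in C_0^\infty(\R^n).
\end{equation}
We assume throughout that
\begin{equation}\label{range}
1\le p\le q<\infty,\qquad \frac{\tau+n}{q}=\frac{\alpha+n}{p}-1,\qquad \frac1N:=\frac1p-\frac1q\le\frac1n .
\end{equation}
These relations are necessary \cite[Section 5.1]{BGK}; the number $N$ is denoted there by $n_a$.

For equal weights, sharp inequalities are due to Cabr\'e, Ros-Oton and Serra \cite{CRS}, Nguyen \cite{Ng}, and Ciraolo, Figalli and Roncoroni \cite{CFR}. The last two works use the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Different weights were considered by Balogh, Guti\'errez and Krist\'aly \cite{BGK}. Put
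\[
\rho=\omega^{1/p'}\sigma^{1/p},\qquad F=\big(\sigma^{1/p}\omega^{-1/q}\big)^{1/(1-n/N)}\quad(\text{if }N>n).
\]
Their main theorems give \eqref{WSI} under either of the following conditions, required for a.e.\ $x\in E$ and all $y\in E$. Whenever we refer to them, $\rho$ is understood to be locally Lipschitz.
\begin{itemize}
\item[\textbf{C-0}:] $N>n$ and $F(y)\le C_0F(x)\,\nabla\log\rho(x)\cdot y$.
\item[\textbf{C-1}:] $N=n$, $\ \sup_E\omega^{1/q}\sigma^{-1/p}<\infty$ and $\nabla\rho(x)\cdot y\ge0$.
\end{itemize}
Their constant is explicit, but it is attained only if $\omega/\sigma$ is constant, and they ask whether optimal transport can give sharp constants for different weights \cite[Section 5.3.1]{BGK}. Balogh, Don and Krist\'aly \cite{BDK} improved the dependence on $C_0$ and treated three weights; equality again forces the weights to be proportional.

We first show that joint concavity is not needed. Let $E\ne\R^n$. (On $\R^n$, C-0 cannot hold and C-1 reduces to the classical inequality.) Let $d=\operatorname{dist}(\cdot,\partial E)$ and fix $e\in E$ with $d(e)=2$. We write $\omega(A)=\int_A\omega$. A weight $f$ is called
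\begin{itemize}
\item \emph{monotone} if $f(x+y)\ge f(x)$ for $x,y\in E$;
\item \emph{tame} if $C^{-1}\le f(y)/f(x)\le C$ whenever $|y-x|\le d(x)/2$;
\item \emph{doubling} if $f(B(x,2t)\cap E)\le Cf(B(x,t)\cap E)$ for $x\in E$, $t>0$.
\end{itemize}
Consider the conditions
\begin{gather}
\sup_E\ \omega^{1/q}\sigma^{-1/p}d^{\,1-n/N}<\infty,\tag{P}\label{P}\\
\omega(B(x,t)\cap E)^{1-1/N}\le M\,t^{n-1}\rho(x+te)\qquad(x\in E,\ t>0).\tag{B}\label{B}
\end{gather}

\begin{theorem}\label{T1}
Let $E\neq\R^n$.
\begin{itemize}
\item[(i)] Let $\rho$ be monotone. Then \eqref{B} implies \eqref{WSI}, and the two are equivalent if $p=1$. If $N<\infty$, then \eqref{P} implies \eqref{B}.
\item[(ii)] Let $\omega,\sigma$ be tame. Then \eqref{WSI} implies \eqref{P}. If moreover $\rho$ is monotone and $N<\infty$, or if $\omega$ is doubling, then \eqref{WSI} and \eqref{P} are equivalent.
\item[(iii)] Each of {\rm C-0} and {\rm C-1} implies that $\rho$ is monotone and that \eqref{B} holds.
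\end{itemize}
\end{theorem}

Thus C-1, with a power of $d$ inserted, is sufficient for every finite $N$. The proof adapts the covering argument of Gustin and Maz'ya \cite[Sections 1.2 and 1.4]{Maz}. For doubling weights, the passage from Whitney balls to the whole domain is related to Chua's work \cite{Chua}.

We now turn to best constants. We call $w:E\to(0,\infty)$ a \emph{concave weight} if it is homogeneous of degree $\beta\ge0$ and $w^{1/\beta}$ is concave; if $\beta=0$ this means that $w$ is constant. We set $D=n+\beta$. For a nonempty closed set $S\subseteq\Sph$ let
\[
h(x)=\max_{z\in S}x\cdot z,\qquad R(x)=\max_{z\in S}|x+z|.
\]
In the next theorem $\omega$ may be a measure on $\overline E$.

\begin{theorem}\label{T2}
Let $\sigma=w$ be a concave weight and $1<p<D$. Suppose that $\omega=\diver(w\nabla h)$ is a nonzero nonnegative Radon measure, in the sense that
\begin{equation}\label{div}
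\int\varphi\,d\omega=-\int_E\nabla\varphi\cdot\nabla h\,w\,dx\qquad\text{for all }\varphi\in C_0^\infty(\R^n).
\end{equation}
Let $q=p(D-1)/(D-p)$, so that $N=p'(D-1)$. Then \eqref{WSI} holds, its best constant is
\[
K=(N-D)^{-1+1/q}\Big(\int_ER^{-N}w\,dx\Big)^{-1/N},
\]
and $U=R^{-(D-p)/(p-1)}$ gives equality.
\end{theorem}

The proof is by optimal transport, so the question of \cite{BGK} has a positive answer for this class. For instance, if $w$ vanishes on $\partial E$ and $z\in E$ is a unit vector, the theorem applies to $(\omega,\sigma)=(\partial_zw,w)$. The idea of shifting the Brenier map comes from the work of Nazaret \cite{Naz} and Maggi and Villani \cite{MV} on trace inequalities, which was extended to cones by Zugmeyer \cite{Zug} and, with weights, by do \'O and Silva \cite{dOS}. There the shift is a constant vector and it produces a boundary term. Here it is the field $\nabla h$, and it produces the second weight. Special cases known by other methods are listed in Section \ref{S5}.

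Our last result concerns weights with a radial quotient. Let $P_\rho(A)$ be the perimeter of $A$ in $E\setminus\{0\}$ with density $\rho$. For a concave weight $w$ put $\Omega=E\cap\Sph$ and $|\Omega|_w=\int_\Omega w\,d\mathcal H^{n-1}$. Let $\mathsf B_{1,N}=N^{-1/q}$ and, for $p>1$,
\[
\mathsf B_{p,N}=N^{-1/q}\Big(\frac{p-1}{N-p}\Big)^{1/p'}\Big(\frac{\Gamma(N)}{\Gamma(N/p)\Gamma(1+N/p')}\Big)^{1/N}.
\]

\begin{theorem}\label{T3}
Let $w$ be a concave weight, $\omega=|x|^{\tau-\beta}w$, $\sigma=|x|^{\alpha-\beta}w$, $N<\infty$, and $\kappa=1+(\tau-\alpha)/p$.
\begin{itemize}
\item[(i)] Assume that
\begin{equation}\label{FS}
D\le N\qquad\text{and}\qquad\kappa^2(N-1)\le D-1.
\end{equation}
Then every measurable $A\subseteq E$ with $\omega(A)<\infty$ satisfies
\begin{equation}\label{iso}
P_\rho(A)\ge|\Omega|_w^{1/N}\big((n+\tau)\,\omega(A)\big)^{1-1/N},
\end{equation}
and the best constant in \eqref{WSI} is
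\begin{equation}\label{Krad}
K=\kappa^{-1+1/N}\,|\Omega|_w^{-1/N}\,\mathsf B_{p,N}.
\end{equation}
Equality holds in \eqref{iso} for the sectors $B(0,t)\cap E$ and, if $p>1$, in \eqref{WSI} for the functions $c\,(1+\lambda|x|^{\kappa p'})^{1-N/p}$, $\lambda>0$.
\item[(ii)] Assume \eqref{FS}, and that its second inequality is strict or $2<D<N$. Then there are no other nontrivial extremal sets, and for $p>1$ no other extremals in $W^{1,p}_{\rm loc}(E\setminus\{0\})\cap L^q(E,\omega)$.
\item[(iii)] If $E$ contains a line and \eqref{FS} fails, then \eqref{WSI} is false with the constant \eqref{Krad}.
\end{itemize}
\end{theorem}

The case $\kappa=1$, $N=D$ is the isotropic inequality of \cite{CRS,CFR}. For $E=\R^n$ and $w=1$, Theorem \ref{T3} is the symmetry theorem for the Caffarelli--Kohn--Nirenberg inequality, and it is not new. It is due to Dolbeault, Esteban and Loss \cite{DEL} for $p=2$ and to McGillivray \cite{McG} for $n=2$. The general case, including the isoperimetric conjecture of Alvino et al.\ \cite{A1}, was settled very recently by Fan, Li and Zhang \cite{FLZ}.

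On cones, Alvino et al.\ \cite{A2} treated $w=x_n^\beta$ in part of the range. For $p=2$ and under further restrictions, Ciraolo and Polvara \cite{CP} treated $w=1$ and Pagliarin \cite{Pag} treated monomial $w$. What Theorem \ref{T3} adds is the whole range \eqref{FS} for every convex cone, every concave weight and every $p$. Since $D$ need not be an integer, we prove the underlying planar inequality in full. We do not use \cite{FLZ}, and we claim no priority for the method when $D$ is an integer. The scheme of symmetrizing and then studying a generating curve is familiar from \cite{MHH,Ch}.

The three theorems are proved in Sections \ref{S2}--\ref{S4}. Section \ref{S5} contains examples. In Section \ref{S6} we show that linear stability does not determine the symmetry range on general cones, and we state what remains open.

\section{Proof of Theorem \ref{T1}}\label{S2}

From now on $r=N/(N-1)$, with $r=1$ if $N=\infty$, so that $1/r=1/q+1/p'$. The degree of $\rho$ is $\gamma=\tau/p'+\alpha/p$. Since $d$ is concave and $1$-homogeneous,
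\begin{equation}\label{super}
d(x+te)\ge d(x)+2t\qquad(x\in\overline E,\ t>0).
\end{equation}

\begin{lemma}\label{mono}
If $\rho$ is monotone, then it is tame, and $\rho\le\rho(x+te)$ on $B(x,2t)\cap E$.
\end{lemma}

\begin{proof}
If $|y-x|\le d(x)/2$, then $y-\frac12x$ and $\frac32x-y$ lie in $\overline E$. Hence $2^{-\gamma}\rho(x)\le\rho(y)\le(3/2)^\gamma\rho(x)$. If $|y-x|<2t$, then $x+te-y\in B(te,2t)\subseteq E$, which gives the second claim.
\end{proof}

\begin{lemma}\label{box}
If $\rho$ is tame and \eqref{B} holds, then \eqref{WSI} holds with $K\le CqM$. Here $C$ depends only on $n$, $|e|$ and the tameness constant of $\rho$.
\end{lemma}

\begin{proof}
Let $A\subset E$ be open and bounded, and let $x\in A$. The proportion of $B(x+te,t)$ occupied by $A$ is continuous in $t$, equals $1$ for small $t$, and tends to $0$ as $t\to\infty$. Choose $t_x$ for which it is $1/2$, and let $B_x=B(x+t_xe,t_x)$. The radii $t_x$ are bounded. The relative isoperimetric inequality in a ball, \eqref{super} and tameness give
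\[
t_x^{n-1}\rho(x+t_xe)\le CP_\rho(A;B_x).
\]
Let $\ell=|e|+1$, so that $B_x\subset B(x,\ell t_x)$. By Vitali's lemma there are disjoint balls $B(x_i,\ell t_i)$, with $t_i=t_{x_i}$, such that the balls $B(x_i,5\ell t_i)$ cover $A$. On the segment from $x_i+t_ie$ to $x_i+5\ell t_ie$ we have $d\ge2t_i$. A bounded number of applications of tameness therefore gives $\rho(x_i+5\ell t_ie)\le C\rho(x_i+t_ie)$. Hence
\[
\omega(A)^{1/r}\le\sum_i\omega\big(B(x_i,5\ell t_i)\cap E\big)^{1/r}\le CM\sum_iP_\rho(A;B_{x_i})\le CMP_\rho(A).
\]
The coarea formula and Minkowski's inequality yield $\|f\|_{L^r(\omega)}\le CM\int_E|\nabla f|\rho$ for compactly supported Lipschitz $f$. Take $f=|u|^{q/r}$. Since $q/r=1+q/p'$, H\"older's inequality gives
\[
\|u\|_{L^q(\omega)}^{1+q/p'}\le CMq\int_E|u|^{q/p'}\omega^{1/p'}|\nabla u|\sigma^{1/p}\le CMq\,\|u\|_{L^q(\omega)}^{q/p'}\|\nabla u\|_{L^p(\sigma)}.\qedhere
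\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The two lemmas show that \eqref{B} implies \eqref{WSI}. If $p=1$, test \eqref{WSI} with a cutoff equal to $1$ on $B(x,t)$, supported in $B(x,2t)$, with gradient at most $2/t$. By Lemma \ref{mono} this gives \eqref{B}.

Condition \eqref{P} is equivalent to
\begin{equation}\label{P2}
\omega\le C\rho^rd^{-\lambda},\qquad\lambda=r(1-n/N),
\end{equation}
and $n-\lambda=r(n-1)$. If $N<\infty$, then $\lambda=(N-n)/(N-1)<1$. Integrating along lines parallel to $e$ and using \eqref{super}, we get $\int_{B(x,t)\cap E}d^{-\lambda}\le Ct^{n-\lambda}$. With Lemma \ref{mono}, this proves \eqref{B}.

(ii) Testing \eqref{WSI} with a bump function on $B(x,d(x)/2)$ gives $\omega^{1/q}d^{n/q}\le CK\sigma^{1/p}d^{n/p-1}$ at $x$, which is \eqref{P}. For monotone $\rho$ and $N<\infty$ the converse is in (i). If $\omega$ is doubling, then tameness, \eqref{P2} and \eqref{super} give
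\[
\omega(B(x,t)\cap E)\le C\omega(B(x+te,t))\le Ct^n\omega(x+te)\le Ct^{n-\lambda}\rho(x+te)^r .
\]
Since $\rho$ is tame, Lemma \ref{box} applies.

(iii) Both conditions give $\nabla\rho(x)\cdot y\ge0$ for $y\in\overline E$, so $\rho$ is monotone. Condition C-1 contains \eqref{P}. Under C-0, the choice $y=e$ gives $1/F\le C\partial_e\log\rho$.

If $N<\infty$, apply $\nabla\rho(x)\cdot y\ge0$ to $y=x-d(x)e/|e|$. Euler's identity gives $\partial_e\log\rho\le\gamma|e|/d$. Thus $d\le CF$, which is \eqref{P}, and \eqref{B} follows from (i).

If $N=\infty$, then $F=\rho/\omega$, so $\omega\le C\partial_e\rho$. Integration along lines parallel to $e$ and Lemma \ref{mono} give \eqref{B}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

Let $p^*=pD/(D-p)$, so that $q=p^*(1-1/D)$ and $(q-1)p'=p^*$. Since $w$ is locally bounded in $\overline E$, identity \eqref{div} extends by mollification to compactly supported Lipschitz functions. At almost every $x$ we have $\nabla h(x)\in S$ and $x\cdot\nabla h(x)=h(x)$. As $R^2=|x|^2+2h+1$, it follows that
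\begin{equation}\label{R}
R\nabla R=x+\nabla h,\qquad|\nabla R|=1,\qquad|y+\nabla h(x)|\le R(y)\quad(y\in\R^n).
\end{equation}
Moreover, $R>0$ on $\overline E$. Otherwise $S=\{-x_0\}$ with $x_0\in\overline E$. Concave weights are monotone, so this would give $\omega=-\partial_{x_0}(w\mathbf 1_E)\le0$, a contradiction.

\subsection{A transport inequality}

\begin{lemma}\label{OT}
Let $f\ge0$ be Lipschitz and $g\ge0$ be bounded and measurable, both with bounded support. If $\int_Ef^{p^*}w=\int_Eg^{p^*}w>0$, then
\[
D\int_Eg^qw+\int f^q\,d\omega\le q\Big(\int_E|\nabla f|^pw\Big)^{1/p}\Big(\int_Eg^{p^*}R^{p'}w\Big)^{1/p'}.
\]
\end{lemma}

\begin{proof}
By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vil}, there is a convex function $\phi$ whose gradient pushes $f^{p^*}w\mathbf 1_E\,dx$ forward to $g^{p^*}w\mathbf 1_E\,dx$, and
\[
f^{p^*}w=(g^{p^*}w)(\nabla\phi)\,\det D_A^2\phi\qquad\text{a.e.\ in }E\cap\{f>0\}.
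\]
Here $D_A^2$ is the Alexandrov Hessian. The target is bounded, so we may take $\phi$ Lipschitz on $\R^n$ with $\nabla\phi\in\overline E$ a.e.

Concavity and Euler's identity give $\beta\,(w(y)/w(x))^{1/\beta}\le\nabla\log w(x)\cdot y$; this term is absent if $\beta=0$. By the arithmetic--geometric mean inequality,
\[
D\int_Eg^qw=D\int_Ef^qw\Big(\frac{w(\nabla\phi)}{w}\det D^2_A\phi\Big)^{1/D}\le\int_Ef^q\big(w\Delta_A\phi+\nabla w\cdot\nabla\phi\big).
\]
The last integrand is nonnegative. Let $\chi_\varepsilon=\min\{1,(d/\varepsilon-1)_+\}$, or $\chi_\varepsilon=1$ if $E=\R^n$. Since $d$ is monotone, $\nabla\chi_\varepsilon\cdot\nabla\phi\ge0$. The distributional Laplacian of $\phi$ dominates $\Delta_A\phi$, so testing with $\chi_\varepsilon f^qw$ gives
\[
\int_E\chi_\varepsilon f^q\big(w\Delta_A\phi+\nabla w\cdot\nabla\phi\big)\le-\int_E\chi_\varepsilon\nabla(f^q)\cdot\nabla\phi\,w .
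\]
Let $\varepsilon\to0$ and add \eqref{div} with $\varphi=f^q$. By \eqref{R},
\[
D\int_Eg^qw+\int f^qd\omega\le-q\int_Ef^{q-1}\nabla f\cdot(\nabla\phi+\nabla h)\,w\le q\int_Ef^{q-1}|\nabla f|\,R(\nabla\phi)\,w .
\]
H\"older's inequality and the push-forward property finish the proof.
\end{proof}

\subsection{The sharp constant}

Put $k=N-D=(D-p)/(p-1)$ and $J=\int_ER^{-N}w$, which is finite because $N>D$. Then
\[
U=R^{-k},\qquad U^q=U^{p^*}R^{p'}=R^{-N},\qquad D=k(q-1).
\]
Let $u\in C_0^\infty(\R^n)$ be not identically zero on $E$. Let $f$ be the multiple of $|u|$ with $\int_Ef^{p^*}w=\int_EU^{p^*}w$. Apply Lemma \ref{OT} to $g=c_jU\mathbf 1_{B(0,j)\cap E}$, where $c_j\to1$ matches the masses, and let $j\to\infty$. With $X=\|\nabla f\|_{L^p(w)}/(kJ^{1/p})$ we obtain
\[
\int f^qd\omega\le qkJX-DJ=kJ\big(qX-(q-1)\big)\le kJX^q .
\]
This is \eqref{WSI} with $K=k^{-1+1/q}J^{-1/N}$.

It remains to test $U$. By \eqref{R}, $\int_E|\nabla U|^pw=k^pJ$. Homogeneity gives $\int_Ex\cdot\nabla\varphi\,w=-D\int_E\varphi\,w$ for compactly supported Lipschitz $\varphi$. Insert $\varphi=(R^{-N}-\varepsilon)_+$ and $\nabla h=R\nabla R-x$ in \eqref{div}, and let $\varepsilon\to0$. This gives
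\[
\int U^qd\omega=NJ-DJ=kJ .
\]
So $U$ gives equality. Mollifying $(U-\varepsilon)_+$ shows that $K$ cannot be lowered on $C_0^\infty(\R^n)$.\qed

\section{Radial quotients: proof of Theorem \ref{T3}}\label{S4}

Set $m=D-1$, $b=n+\tau$ and $a=n+\gamma-1$. By \eqref{range},
\[
b=\kappa N,\qquad a=\kappa(N-1),\qquad b=ra .
\]
So \eqref{FS} reads $N\ge m+1$ and $a\kappa\le m$. Let $\mu=w\,\mathcal H^{n-1}/|\Omega|_w$ on $\Omega$. In the coordinates $x=e^t\xi$, the measure $\omega\,dx$ becomes $|\Omega|_we^{bt}dt\,d\mu$. Likewise $P_\rho$ becomes the perimeter in the product $\R\times\Omega$ with density $e^{at}w(\xi)$.

\subsection{Reduction to one variable}

Let $\mu_m=Z_m^{-1}\sin^{m-1}\theta\,d\theta$ be a probability measure on $(0,\pi)$. Define $I=I_m$ by $I(0)=I(1)=0$ and
\[
I\big(\mu_m(0,\theta)\big)=Z_m^{-1}\sin^{m-1}\theta\qquad(0<\theta<\pi).
\]
We use the weighted L\'evy--Gromov inequality \cite{Mil,CM}: if $m>1$ and a compact geodesically convex domain carries a smooth positive probability density whose $m$-dimensional Bakry--\'Emery tensor is at least $m-1$, then a subset of measure $y$ has weighted relative perimeter at least $I(y)$. The same bound holds in the model space $((0,\pi),\mu_m)$.

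\begin{lemma}\label{LG}
Every measurable $G\subseteq\Omega$ has $\mu$-perimeter in $\Omega$ at least $I(\mu(G))$.
\end{lemma}

\begin{proof}
If $m=1$, then $w$ is constant and $\Omega$ is the circle or an arc of length at most $\pi$, so the claim is clear. Let $m>1$. If $f=w^{1/\beta}$ is smooth, concavity and homogeneity give $\nabla^2f+f\mathsf g\le0$ on $\Omega$, where $\mathsf g$ is the round metric. The Bakry--\'Emery tensor is then
\[
(n-2)\mathsf g-\beta\,\nabla^2f/f\ge(m-1)\mathsf g .
\]
For $\beta=0$ the second term is absent. This settles $E=\R^n$, where $w$ is necessarily constant.

Otherwise, exhaust $\Omega$ by smooth convex domains. On each of them replace $f$ by its average, against a smooth kernel, over rotations close to the identity. These averages are smooth, concave and $1$-homogeneous, and they converge uniformly to $f$ on the domain. Apply the L\'evy--Gromov inequality and pass to the limit.
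\end{proof}

For measurable $v:\R\to[0,1]$ define $\cV(v)=b\int e^{bt}v\,dt$ and
\[
\cP(v)=\sup\Big\{\int\big(\zeta e^{at}I(v)+v\,(e^{at}\eta)'\big)dt:\ \zeta,\eta\in C_0^\infty(\R),\ \zeta^2+\eta^2\le1\Big\}.
\]
If $\cP(v)<\infty$, then $v\in BV_{\rm loc}$ and
\begin{equation}\label{Pv}
\cP(v)=\int e^{at}\sqrt{I(v)^2+v'^2}\,dt+\int e^{at}\,d|D^sv| .
\end{equation}
For $m>1$ the function $I$ is continuous, so $\cP$ is lower semicontinuous in $L^1_{\rm loc}$.

Given $A\subseteq E$, let $v(t)=\mu\{\xi:e^t\xi\in A\}$. We claim that
\begin{equation}\label{slice}
b\,\omega(A)=|\Omega|_w\cV(v),\qquad P_\rho(A)\ge|\Omega|_w\cP(v).
\end{equation}
The first relation is Fubini's theorem. For the second, assume $P_\rho(A)<\infty$ and let $(\nu_t,\nu_\xi)$ be the unit normal to the reduced boundary $\partial^*A$ in $\R\times\Omega$. Slice $A$ at fixed $t$ and use Lemma \ref{LG} for the term with $\zeta$. Slice it at fixed $\xi$ for the term with $\eta$ (see \cite[Section 3.11]{AFP}). The integral in the definition of $\cP(v)$ is then at most
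\[
|\Omega|_w^{-1}\int_{\partial^*A}\big(|\zeta||\nu_\xi|+|\eta||\nu_t|\big)e^{at}w\,d\mathcal H^{n-1}\le|\Omega|_w^{-1}P_\rho(A).
\]
Thus \eqref{iso} and its equality cases reduce to the following statement.

\begin{proposition}\label{model}
Let $m\ge1$, $N\ge m+1$ and $0<a\le a_*:=\sqrt{m(N-1)}$. Then $\cP(v)\ge\cV(v)^{1/r}$ whenever $0<\cV(v)<\infty$. If $a<a_*$ or $1<m<N-1$, equality holds only for $v=\mathbf 1_{(-\infty,t_0)}$.
\end{proposition}

\subsection{Curves of constant weighted curvature}

The main step is the next lemma. Let $\Sigma=\R\times(0,\pi)$, with coordinates $(t,\theta)$.

\begin{lemma}\label{ODE}
Let $a>m>1$, $\kappa=m/a$ and $\lambda>0$. Let $(t,\theta):(s_-,s_+)\to\Sigma$ be a smooth curve with $t$ bounded above, which leaves every compact subset of $\Sigma$ at both ends. Suppose that
\begin{equation}\label{ode}
t'=-\sin\psi,\qquad\theta'=\cos\psi,\qquad\psi'+(m-1)\cot\theta\sin\psi+a\cos\psi=H:=\lambda e^{\kappa t},
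\end{equation}
with $0\le\psi\le\pi$. Then $\psi\equiv0$.
\end{lemma}

\begin{proof}
Put $c=a-m\kappa>0$ and
\[
\delta=\psi'-\cot\theta\sin\psi=H-m\cot\theta\sin\psi-a\cos\psi .
\]
We have $H'=-\kappa H\sin\psi$ and $(\cot\theta\sin\psi)'=\delta\cot\theta\cos\psi-\sin\psi\cos\psi$. Differentiate the second expression for $\delta$, then substitute $H=\delta+m\cot\theta\sin\psi+a\cos\psi$. The terms in $\sin\psi\cos\psi$ cancel because $a\kappa=m$, and we get
\begin{equation}\label{delta}
\delta'=-m\,\delta\cot\theta\cos\psi+(a-\kappa)\,\delta\sin\psi+c\cot\theta\sin^2\psi .
\end{equation}
Hence $Q=e^{(a-\kappa)t}\delta\sin^m\theta$ satisfies
\begin{equation}\label{Q}
Q'=c\,e^{(a-\kappa)t}\sin^{m-1}\theta\,\cos\theta\,\sin^2\psi .
\end{equation}
The function $t$ is nonincreasing and bounded above. So $\sin\theta\to0$ as $s\to s_-$, while as $s\to s_+$ either $\sin\theta\to0$ or $t\to-\infty$. Since $|\delta|\sin^m\theta\le C\sin^{m-1}\theta$, it follows that $Q\to0$ at both ends.

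\emph{Step 1: $\delta\ge0$.} Consider a maximal interval on which $\delta<0$. At any point of it with $\theta=\pi/2$ we have $a\theta'=H-\delta>0$. Thus $\theta$ crosses $\pi/2$ at most once there, and upwards. By \eqref{Q}, $Q$ is first nondecreasing and then nonincreasing on the interval, where either part may be empty. It tends to $0$ at both endpoints, so $Q\ge0$ there, a contradiction.

\emph{Step 2: $\psi<\pi/2$.} Wherever $\psi\ge\pi/2$ we have $\psi'>0$. Indeed, if $\cot\theta\sin\psi\le0$, then \eqref{ode} gives $\psi'\ge H$. Otherwise $\psi'=\delta+\cot\theta\sin\psi>0$ by Step 1.

So if $\psi$ reaches $\pi/2$, it increases strictly afterwards, and eventually $\theta'\le-\varepsilon<0$. Then $s_+<\infty$, $t$ stays bounded, and $\theta\to0$. Near $s_+$ we obtain $Q\ge0$ and $Q'>0$, which contradicts $Q\to0$.

\emph{Step 3: the end of the curve.} By Step 2, $\theta$ increases strictly to a limit $\theta_+$. If $\theta_+\le\pi/2$, then $Q$ is monotone, hence zero, and \eqref{Q} gives $\psi\equiv0$.

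If $\pi/2<\theta_+<\pi$, then $t\to-\infty$, so $s_+=\infty$. For some $\varepsilon>0$ and all large $s$, \eqref{ode} gives
\[
\psi'\ge\varepsilon\sin\psi-a\cos\psi\ge\varepsilon-(a+\varepsilon)\theta' .
\]
This is impossible, because $\psi$ and $\theta$ are bounded. We may therefore assume that $\sin\theta\to0$ at both ends.

\emph{Step 4: a monotone quantity.} Define $G\in C^1[0,\pi/2]$ by
\[
G(\psi)=\frac1{\sin^m\psi}\int_0^\psi\sin^{m+1}y\,dy .
\]
Then $G_\psi\sin\psi+mG\cos\psi=\sin^2\psi$, and in particular $G_\psi\le\sin\psi$. Along the curve,
\[
G(\psi)'=G_\psi\,\delta+\cot\theta\,(\sin^2\psi-mG\cos\psi).
\]
Let $L=(\delta-cG(\psi))\sin^m\theta$. From \eqref{delta} and Step 1,
\[
L'=\delta\sin^m\theta\,\big[(a-\kappa)\sin\psi-cG_\psi\big]\ge(m-1)\kappa\,\delta\sin^m\theta\sin\psi\ge0 .
\]
Since $L\to0$ at both ends, $\delta\sin\psi\equiv0$. On an interval where $\psi>0$ we would thus have $Q=0$, and then $\cos\theta=0$ by \eqref{Q}. This is impossible because $\theta'>0$.
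\end{proof}

\subsection{Proof of Proposition \ref{model}}

Assume first that $1<m<N-1$ and $a=a_*$. Then $a\kappa=m$, $a>m$ and $\kappa<a/m$. Let $\mathcal J=\inf\cP/\cV^{1/r}$. Half-lines show that $\mathcal J\le1$, and translations in $t$ leave the quotient unchanged.

\emph{Existence of a minimizer.} Let $\cV(v)=1$ and $\cP(v)\le2$. Denote by $\cV_T$ and $\cP_T$ the contributions of $(T,\infty)$ to $\cV(v)$ and to \eqref{Pv}. For a.e.\ $t$,
\[
v(t)\le|Dv|(t,\infty)\le e^{-at}\cP_t .
\]
Hence $v\le1/2$ beyond some $T_0$ independent of $v$. Also $I(y)\ge C^{-1}y^{1-1/m}$ on $[0,1/2]$. For $T\ge T_0$ it follows that
\begin{equation}\label{tail}
\cV_T\le C\,\cP_T\,\operatorname*{ess\,sup}_{t>T}\,e^{\kappa t}v(t)^{1/m}\le Ce^{-(a/m-\kappa)T}\,\cP_T^{1+1/m}.
\end{equation}
The interval $(-\infty,-T)$ contributes at most $e^{-bT}$ to $\cV$. So a minimizing sequence with $\cV=1$ loses no volume at infinity. Compactness in $BV_{\rm loc}$ and lower semicontinuity give a minimizer. Let $v$ be any minimizer with $\cV(v)=1$.

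\emph{The minimizer vanishes for large $t$.} For a.e.\ large $T$, comparison with $v\mathbf 1_{(-\infty,T)}$ gives
\[
\mathcal J-\cP_T+e^{aT}v(T)\ge\mathcal J(1-\cV_T)^{1/r}\ge\mathcal J-\cV_T .
\]
By \eqref{tail}, $\cV_T\le\cP_T/2$ for large $T$. Hence $\cP_T\le2e^{aT}v(T)\le-C\,d\cV_T/dT$. Using \eqref{tail} again, $\cV_T^{m/(m+1)}\le-C\,d\cV_T/dT$. This forces $\cV_T=0$ for large $T$.

\emph{Identification of the minimizer.} Give $\Sigma$ the perimeter density $e^{at}\sin^{m-1}\theta/Z_m$ and the volume density $be^{bt}\sin^{m-1}\theta/Z_m$. Let
\[
A_v=\{(t,\theta)\in\Sigma:\ \mu_m(0,\theta)<v(t)\}.
\]
In the variable $y=\mu_m(0,\theta)$, this set is the subgraph of $v$ and the weighted length element is $e^{at}\sqrt{I(y)^2dt^2+dy^2}$. So $A_v$ has volume $\cV(v)$ and perimeter \eqref{Pv}. The proof of \eqref{slice} applies with $((0,\pi),\mu_m)$ in place of $(\Omega,\mu)$. Therefore $A_v$ minimizes perimeter divided by volume$^{1/r}$ among all subsets of $\Sigma$.

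In a planar open set with smooth positive densities, a volume-constrained minimizer of perimeter has smooth relative boundary, after modification on a null set \cite{Mor,PS}. Let $(\nu_t,\nu_\theta)=(\cos\psi,\sin\psi)$ be the outer normal of $A_v$. Since $A_v$ is a subgraph, we may take $\psi\in[0,\pi]$. The first variation of the quotient shows that every boundary component, suitably parametrized by arclength, solves \eqref{ode}, with one and the same $\lambda>0$.

No component is closed, since $t$ is monotone along it and $\theta$ is strictly monotone wherever $t$ is constant. So each component is a properly embedded arc on which $t$ is bounded above. By Lemma \ref{ODE}, it is the segment $t=t_0$ determined by $\lambda e^{\kappa t_0}=a$. Hence $v=\mathbf 1_{(-\infty,t_0)}$ and $\mathcal J=1$.

\emph{The remaining parameters.} Let $a<a_*$ and $\tilde v(t)=v(a_*t/a)$. The volume of $\tilde v$ for the parameter $a_*$ equals $\cV(v)$. Its perimeter is \eqref{Pv} with $I$ replaced by $(a/a_*)I$. This proves the inequality for all $a\le a_*$ when $1<m<N-1$.

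For $m=1<N-1$, use the inequality for $m'\downarrow1$, noting that $I_{m'}\le(\pi/Z_{m'})I_1$ and $Z_{m'}\to\pi$. For $N=m+1$, keep $a$ fixed, use the inequality for $N'\downarrow N$, and apply Fatou's lemma.

Finally, suppose that $a<a_*$ and equality holds. The comparison with $\tilde v$ forces $I(v)=0$ a.e., so $v$ takes only the values $0$ and $1$. If $t_0$ is its last jump, then $\cP(v)\ge e^{at_0}\ge\cV(v)^{1/r}$. Equality holds only for the half-line.\qed

\subsection{Proof of (i) and (ii)}

The statements about sets follow from \eqref{slice} and Proposition \ref{model}. For $p=1$, the coarea formula and Minkowski's inequality give \eqref{WSI} with the constant \eqref{Krad}. Approximating the indicator of a sector shows that this constant is optimal.

For $p>1$ we use Talenti's rearrangement argument \cite{Tal}; see \cite[Section 8]{A1} for its two-weight form. Let $V(y)=\omega(\{|u|>y\})$, and let $u^*=f(|x|^\kappa)$ be the radial nonincreasing function with the same distribution function. The coarea formula, H\"older's inequality and \eqref{iso} give
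\begin{equation}\label{PS}
\int_E|\nabla u|^p\sigma\ge\int_{\{V>0\}}\frac{P_\rho(\{|u|>y\})^p}{(-V'(y))^{p-1}}\,dy\ge\int_E|\nabla u^*|^p\sigma .
\end{equation}
With $s=|x|^\kappa$,
\[
\int_E|u|^q\omega=\frac{|\Omega|_w}{\kappa}\int_0^\infty f^qs^{N-1}ds,\qquad\int_E|\nabla u^*|^p\sigma=|\Omega|_w\kappa^{p-1}\int_0^\infty|f'|^ps^{N-1}ds .
\]
Bliss' inequality \cite{Bl} states that $\|f\|_{L^q(s^{N-1}ds)}\le\mathsf B_{p,N}\|f'\|_{L^p(s^{N-1}ds)}$ for $f$ vanishing at infinity, with equality exactly for $f=c(1+\lambda s^{p'})^{1-N/p}$. This gives \eqref{Krad} and the stated extremals. They can be approximated in $C_0^\infty(\R^n)$ by truncation and mollification.

Under the hypotheses of (ii), equality in \eqref{PS} makes almost every level set of $|u|$ a centered sector. Hence $|u|=u^*$ is a Bliss extremal. Since it is positive and continuous, the Sobolev function $u$ has constant sign.\qed

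\subsection{Proof of (iii)}

Let $z$ be the unit direction of a line contained in $E$. Then $E$ and $w$ are invariant under translations along $z$, because a positive concave function on a line is constant.

Suppose that $N<D$. Then $E\ne\R^n$, and the weights are tame. At $x=z+\varepsilon e$ we have $d(x)=2\varepsilon$ and $w(x)=\varepsilon^\beta w(e)$. The quantity in \eqref{P} is therefore comparable to $\varepsilon^{(N-D)/N}$ as $\varepsilon\to0$. By Theorem \ref{T1}(ii), \eqref{WSI} fails for every $K$.

Now suppose that $\kappa^2(N-1)>D-1$. We use the classical second variation argument, as in \cite{FS,A1}. Let $Y(\xi)=\xi\cdot z$. By reflection, $\int Y\,d\mu=0$. Integration by parts along $z$ and homogeneity give
\[
\int_E(x\cdot z)^2e^{-|x|^2/2}w=\int_Ee^{-|x|^2/2}w=\frac1D\int_E|x|^2e^{-|x|^2/2}w .
\]
Thus $\int Y^2d\mu=1/D$. Since $|\nabla Y|^2=1-Y^2$, we get $\int|\nabla Y|^2d\mu=(D-1)\int Y^2d\mu$.

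If $p=1$, then \eqref{WSI} with the constant \eqref{Krad} implies \eqref{iso} for the sets $\{|x|^a<\varphi(\xi)\}$ with $\varphi$ smooth and positive. For these sets \eqref{iso} reads
\begin{equation}\label{star}
\int_\Omega\sqrt{\varphi^2+a^{-2}|\nabla\varphi|^2}\,d\mu\ge\Big(\int_\Omega\varphi^r\,d\mu\Big)^{1/r}.
\end{equation}
For $\varphi=1+\varepsilon Y$, the terms of order $\varepsilon^2$ give $D-1\ge a^2(r-1)=\kappa^2(N-1)$, a contradiction.

If $p>1$, let $f=(1+s^{p'})^{1-N/p}$. It solves $-(s^{N-1}|f'|^{p-2}f')'=\Lambda s^{N-1}f^{q-1}$ for some $\Lambda>0$. If \eqref{WSI} held with the constant \eqref{Krad}, the second variation at $f(|x|^\kappa)$ in the direction $\eta(s)Y(\xi)$ would be nonnegative for every $\eta\in C_0^\infty(0,\infty)$:
\[
\int_0^\infty\Big[|f'|^{p-2}\Big((p-1)\eta'^2+\frac{D-1}{\kappa^2s^2}\eta^2\Big)-\Lambda(q-1)f^{q-2}\eta^2\Big]s^{N-1}ds\ge0 .
\]
Differentiating the equation for $f$ shows that $f'$ solves the Euler equation of this form with $N-1$ in place of $(D-1)/\kappa^2$. For $\eta=\chi f'$, the form therefore equals
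\[
\int_0^\infty\Big[(p-1)\chi'^2+\Big(\frac{D-1}{\kappa^2}-(N-1)\Big)\frac{\chi^2}{s^2}\Big]|f'|^ps^{N-1}ds .
\]
We have $\int_0^\infty|f'|^ps^{N-3}ds<\infty$. Take cutoffs $\chi$ equal to $1$ on $[1/j,j]$ with $|\chi'|\le C/s$. The form is negative for large $j$, a contradiction.\qed

\section{Examples and applications}\label{S5}

\subsection{Monomial weights}

Let $E=(0,\infty)^n$, $\omega=\prod x_i^{\tau_i}$ and $\sigma=\prod x_i^{\alpha_i}$, with $\tau_i,\alpha_i>-1$. These weights are tame and doubling, and $d=\min_i x_i$. By Theorem \ref{T1}(ii), under \eqref{range},
\[
\eqref{WSI}\text{ holds}\iff\alpha_i/p\ge\tau_i/q\ \text{ for all }i .
\]
The further sign conditions on $\alpha_i$ and $\tau_i/p'+\alpha_i/p$ in \cite[Section 4.1.1]{BGK} are not needed. If all $\alpha_i>0$, Theorem \ref{T2} with $h=x_j$ gives the best constant for $\omega=\sigma/x_j$ and every $p\in(1,n+\alpha)$.

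\subsection{Beyond joint concavity}

Let $E\ne\R^n$, $p=1$, $\sigma=1$ and $\omega=d^\tau$ with $-1<\tau<0$. Then $n<N<\infty$ and \eqref{P} holds, so \eqref{WSI} holds. On the other hand, C-0 with $y=x$ requires $C_0\gamma\ge1$. Here $\gamma=0$, so no pair of weights with these degrees satisfies C-0.

\subsection{The half-space and the Heisenberg group}

Let $E=\{x_n>0\}$, $\sigma=x_n^\beta$ and $\omega=\beta x_n^{\beta-1}$, with $\beta>0$. Theorem \ref{T2} applies with $R=|x+e_n|$, and
\[
\int_ER^{-N}\sigma=\pi^{(n-1)/2}\,\frac{\Gamma(\frac{N-n+1}2)}{\Gamma(\frac N2)}\,\frac{\Gamma(\beta+1)\Gamma(N-D)}{\Gamma(N-n+1)} .
\]
For $p=2$ the best constant was found by Dou, Sun, Wang and Zhu \cite{DSWZ}. The case $n=p=2$, $\beta=1$ is the $L^2$ inequality for axially symmetric functions on the Heisenberg group that motivated \cite{BGK}. We obtain $K=(4/\pi)^{1/4}$, with the extremal of Jerison and Lee \cite{JL}, by optimal transport.

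\subsection{Cylindrical weights}

Let $E=\R^n$, $w=1$ and $h=|x'|$, where $x=(x',x'')$, $x'\in\R^j$ and $2\le j\le n$. Then $\omega=(j-1)/|x'|$ and $R^2=(1+|x'|)^2+|x''|^2$. Theorem \ref{T2} gives the sharp Hardy--Sobolev--Maz'ya inequality with this weight for all $1<p<n$. It was obtained by Fabbri, Mancini and Sandeep \cite{FMS} for $p=2$, and by Lin and Ma \cite{LM} for general $p$ and $3\le j\le n-1$.

\section{Final comments and open questions}\label{S6}

\subsection{Stability does not imply symmetry}

In view of Theorem \ref{T3}, one might expect sectors to be optimal on every convex cone for as long as they are stable. Stability means that $\kappa^2(N-1)$ is at most the first nonzero Neumann eigenvalue $\lambda_1$ of $(\Omega,\mu)$. This expectation is false.

Take $E=(0,\infty)^n$ with $n\ge3$, $w=1$, $p=1$ and any finite $N\ge n$. Neumann eigenfunctions on $\Omega$ are the spherical harmonics that are even in each variable. So $\lambda_1=2n$, with eigenfunction $Y=\xi_1^2-1/n$. We have $\int Y|\nabla Y|^2d\mu=n\int Y^3d\mu$. Moreover $\int Y^3d\mu>0$, because $\xi_1^2$ has the beta distribution with parameters $\frac12<\frac{n-1}2$.

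When $\kappa^2(N-1)=2n$ and $\varphi=1+\varepsilon Y$, the left side of \eqref{star} minus the right side equals
\[
-\frac{(r-1)(2r-1)}{12}\,\varepsilon^3\int Y^3d\mu+O(\varepsilon^4).
\]
This is negative for small $\varepsilon>0$. By continuity, \eqref{iso} also fails for slightly smaller $\kappa$, although the sectors are then strictly stable.

\subsection{Open questions}

We do not know the exact symmetry range for cones that contain no line. Theorems \ref{T2} and \ref{T3} do not give the best constant for every pair satisfying C-0; in particular they do not cover the Heisenberg pair $\omega=1$, $\sigma=x_2^{p/2}$ for $p\ne2$. We have not classified the extremals in Theorem \ref{T2}. Finally, the constant in Theorem \ref{T1} is not sharp, and for $p>1$ the necessity part of that theorem uses tameness.

\end{document}
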